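# A short proof of a 1/2-approximation for dynamic assortment optimization with uniform prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller stocks $K$ units of equally priced products. A random number of customers arrive, and each buys her favourite acceptable product still in stock. Sun and Udwani recently gave a $(1-1/e)^2\approx0.3996$-approximation for expected sales under any ranking-based choice model and any demand distribution. We give a short elementary proof of a stronger statement: the factor is $1/2$, and one inventory achieves it for every number of customers. The proof is a maximal packing followed by a linear recurrence, and it uses no outside theorem. We also shorten the proof of their $(1-1/e-\varepsilon)$-approximation for the Markov chain choice model, using an exact formula for the marginal value of a unit.

## 1. Introduction

### The problem

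The products are $N=\{1,\dots,n\}$, and $0$ denotes the option of buying nothing. Customers have independent, identically distributed rankings of $N\cup\{0\}$. A customer *accepts* the products that she ranks above $0$. She buys one unit of her highest-ranked acceptable product in stock, if there is one. Let

$$q(S)=\Pr(\text{a customer accepts some product in }S).$$

As in [SU], the model is given by an exact oracle for the no-purchase probability $1-q(S)$, or by an explicit list of rankings, which provides such an oracle.

For an inventory $c\in\mathbb Z_+^n$, write $|c|=\sum_i c_i$ and $q(c)=q(\{i:c_i>0\})$. Starting from $c$, let $V_t(c)$ be the inventory left after $t$ customers, and let $R_t(c)$ be the expected number of sales to them. Thus

$$R_0(c)=0,\qquad R_{t+1}(c)-R_t(c)=\mathbb E\,q(V_t(c)),\qquad \mathbb E|V_t(c)|=|c|-R_t(c).\tag{1}$$

The number $T$ of customers is independent of their rankings. Given an integer $K\ge1$, the goal is to maximize $F(c)=\mathbb E R_T(c)$ subject to $|c|\le K$. The maximum is denoted by $\mathrm{OPT}$.

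### Previous results

When $T$ has an increasing failure rate, the following factors were obtained:

- $0.193$ by Aouad, Levi and Segev [ALS19];
- $0.226$ by Goldstein Feder and Segev [GS], who also constructed an inventory that is universal across demand distributions;
- about $0.274$ by Feldman, Huang and Zhang [FHZ].

The best known guarantees hold for arbitrary $T$ and are due to Sun and Udwani [SU]. Their Theorem 1 gives $(1-1/e)^2$ for every ranking-based model, deterministically, in time polynomial in $n$, $K$ and $|\operatorname{supp}T|$. Their Theorem 2 gives $1-1/e-\varepsilon$ for the Markov chain model. For general ranking-based models, beating $1-1/e$ is NP-hard even with one customer [Fe, GLS].

### What is new

**Theorem A.** *For every ranking-based model, a deterministic algorithm finds an inventory $\hat c$ with $|\hat c|\le K$ such that*

$$R_t(\hat c)\ge\tfrac12R_t(d)\qquad\text{for all }t\ge0\text{ and all inventories }d\text{ with }|d|\le K.$$

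*In particular, $F(\hat c)\ge\frac12\mathrm{OPT}$ for every distribution of $T$. The algorithm does not use the distribution of $T$. It makes $O(n^3)$ oracle calls and runs in time polynomial in $n$, $\log K$ and the length of the oracle's answers.*

Since $1/2>(1-1/e)^2$, this strengthens Theorem 1 of [SU]. Their proof, the only earlier one we know, combines six ingredients:

1. a fluid linear programming bound;
2. Shapley's theorem on the submodularity of transportation problems;
3. the theorem of Devanur et al. [DJSW] on greedy online matching;
4. greedy submodular maximization;
5. the max-flow min-cut theorem;
6. polynomial-time submodular function minimization.

The proof in Section 2 needs none of them. Its packing step is in the spirit of maximal matchings and of threshold rules for submodular maximization [BMKK]. Recurrences like ours are familiar from online matching with i.i.d. arrivals [DJSW]. The new point is that a maximal packing bounds both our sales and the optimal sales by multiples of *the same function of $t$*. No surrogate objective has to be optimized or evaluated.

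We also reprove Theorem 2 of [SU].

**Theorem B** (Sun and Udwani). *For every Markov chain model, every finitely supported $T$ and all $\varepsilon,\delta\in(0,1)$, a randomized algorithm finds $\hat c$ with $|\hat c|\le K$ such that $F(\hat c)\ge(1-1/e-\varepsilon)\mathrm{OPT}$ with probability at least $1-\delta$. Its running time is polynomial in $n$, $K$, $1/\varepsilon$, $\log(1/\delta)$ and $|\operatorname{supp}T|$.*

Section 3 keeps the greedy algorithm and two coupling facts from [SU], which we prove again. It simplifies two steps. A single identity replaces their induction over four coupled inventories, and ordinary Monte Carlo replaces their conditional estimator, at the cost of a larger polynomial.

## 2. Proof of Theorem A

### Step 1: Give each unit its own group of customers

Give each customer an independent uniform label $u\in[0,1]$, which has no effect on her choice. A *set of customers* is a measurable set of (ranking, label) pairs, and its *mass* is its probability. The labels let us split a set into parts of any desired masses.

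Fix $\lambda\in(0,1]$. Initially all customers are ungrouped.

> **Pack$(\lambda)$.** For $i=1,\dots,n$: while the ungrouped customers who accept $i$ have mass at least $\lambda$, form a group of mass exactly $\lambda$ from them, and stock one unit of $i$ for this group.

Let $c^\lambda$ be the resulting inventory, and let $k(\lambda)=|c^\lambda|$ be the number of groups. Then

$$q(v)\ge\lambda|v|\qquad\text{for every inventory }v\le c^\lambda,\tag{2}$$

$$q(v)\le\lambda\bigl(k(\lambda)+|v|\bigr)\qquad\text{for every inventory }v.\tag{3}$$

For (2), the units of $v$ have $|v|$ disjoint groups, and every customer in these groups accepts something in stock. For (3), the grouped customers have mass $\lambda k(\lambda)$. At most $|v|$ products are in stock, and each is accepted by an ungrouped mass less than $\lambda$.

### Step 2: Solve the recurrence

Put $h_t(\lambda)=1-(1-\lambda)^t$.

**Lemma 1.** *For every $t\ge0$, every inventory $c\le c^\lambda$ and every inventory $d$,*

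$$R_t(c)\ge|c|\,h_t(\lambda),\qquad R_t(d)\le\bigl(k(\lambda)+|d|\bigr)\,h_t(\lambda).$$

*Proof.* Substituting (2) and (3) into (1) gives

$$R_{t+1}(c)\ge(1-\lambda)R_t(c)+\lambda|c|,\qquad R_{t+1}(d)\le(1-\lambda)R_t(d)+\lambda\bigl(k(\lambda)+|d|\bigr).$$

Since $h_0=0$ and $h_{t+1}=(1-\lambda)h_t+\lambda$, both claims follow by induction. ∎

If $k(\lambda)=K$, then Lemma 1 already shows that $c^\lambda$ is a $1/2$-approximation for every $t$. In general, it is enough to find a place where $k(\lambda)$ crosses $K$.

### Step 3: Choose $\lambda$

Let $p=q(N)$. If $p=0$, nothing ever sells. If $K=1$, one unit of a product maximizing $q(\{i\})$ is optimal for every $t$. So assume $p>0$ and $K\ge2$, and put

$$\lambda_j=2p/j\in(0,1),\qquad j=2K-1,\dots,2K+2n.$$

The groups are disjoint and their members all accept some product, so $\lambda k(\lambda)\le p$. Applying (3) to $v=(1,\dots,1)$ gives $p\le\lambda(k(\lambda)+n)$. Hence

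$$j/2-n\le k(\lambda_j)\le j/2.$$

In particular, $k(\lambda_j)<K$ at the first index and $k(\lambda_j)\ge K$ at the last.

**The algorithm takes the first $j$ with $k(\lambda_j)\ge K$ and outputs any $\hat c\le c^{\lambda_j}$ with $|\hat c|=K$.**

For this $j$ we have $j\ge2K$ and $k(\lambda_{j-1})\le K-1$. The function $h_t$ is concave on $[0,1]$ and vanishes at $0$, so $h_t(\lambda_j)\ge\frac{j-1}{j}h_t(\lambda_{j-1})$. For every $d$ with $|d|\le K$, Lemma 1 now gives

$$R_t(\hat c)\ \ge\ K\,h_t(\lambda_j)\ \ge\ \frac{2K-1}{2}\,h_t(\lambda_{j-1})\ \ge\ \frac12R_t(d).$$

This proves the guarantee.

### Step 4: Run Pack with the oracle

When processing product $i$, form the groups in increasing order of labels. Product $i$ then takes exactly those ungrouped customers who accept $i$ and have label at most some threshold $\theta_i$.

A customer with label $u$ is therefore ungrouped when product $i$ is reached if and only if she accepts no product in $B_u=\{l<i:\theta_l\ge u\}$. At that moment, the ungrouped customers who accept $i$ and have label at most $\theta$ have mass

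$$M_i(\theta)=\int_0^\theta\bigl[q(B_u\cup\{i\})-q(B_u)\bigr]\,du.$$

The integrand changes only at $\theta_1,\dots,\theta_{i-1}$. So $M_i$ is continuous, nondecreasing and piecewise linear, and $2i$ oracle calls determine it. Set $c_i^\lambda=\lfloor M_i(1)/\lambda\rfloor$, and let $\theta_i$ be the least solution of $M_i(\theta_i)=\lambda c_i^\lambda$. One run of Pack takes $O(n^2)$ oracle calls, and Step 3 needs at most $2n+2$ runs.

The numbers involved have polynomial length. Indeed, either $\theta_i=0$, or $\theta_i$ solves an equation $a\theta_i=\lambda c_i^\lambda+\sum_{l<i}a_l\theta_l$, where $a>0$ and the $a_l$ are signed sums of at most four oracle answers. Each product thus adds only polynomially many bits to a common denominator of the thresholds. This completes the proof of Theorem A. ∎

## 3. Proof of Theorem B

In the Markov chain model, a customer starts at a random state of $N\cup\{0\}$ and follows a given Markov chain, which reaches $0$ almost surely from every state. She stops on reaching $0$ or a product in stock, and in the latter case she buys it. This is a ranking-based model: rank the states by first visit, placing the products not visited before $0$ below $0$. Choice probabilities are computed by solving a linear system.

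### The marginal value of a unit

Let $e_i$ be the $i$th unit vector. Let $\ell_i(v)$ be the probability that a customer who starts at $i$ and faces inventory $v$ buys nothing.

**Lemma 2.** $\quad R_t(c+e_i)-R_t(c)=\mathbb E\,\ell_i\bigl(V_t(c+e_i)\bigr).$

*Proof.* First, exchanging two consecutive customers does not change the law of the inventory they leave, even if their starting distributions differ. This is the abelian property of Diaconis and Fulton [DF], also used in [SU]. To see it, let both customers walk until they reach $0$ or a product that was in stock before the pair arrived. If they reach the same product and it has only one unit, then one of them buys it and the other walks on from there. By the strong Markov property, this further walk has the same law whichever customer makes it. In every other case, each takes the option she has reached, in either order.

Now start from $c+e_i$, with $t$ ordinary customers and one extra customer who starts at $i$. If she comes first, she buys $i$, and expected sales are $1+R_t(c)$. If she comes last, expected sales are $R_t(c+e_i)+1-\mathbb E\,\ell_i(V_t(c+e_i))$. By the exchange property, these two quantities are equal. ∎

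**Corollary 3.** *The marginal value $F(c+e_i)-F(c)$ is nonnegative and nonincreasing in $c$.*

*Proof.* Serve the same customer from two inventories $v\le v'$. The inequality could fail afterwards only at a product $j$ that she buys from $v'$. If $v_j=0$, it does not fail. If $v_j>0$, she also buys $j$ from $v$, and again it does not fail. So, for a fixed sequence of customers, $V_t(c)$ is nondecreasing in $c$. The function $\ell_i$ is nonnegative and nonincreasing. Apply Lemma 2 and average over $T$. ∎

### Estimating sales

**Lemma 4.** *Let $|c|\le K$ and $\eta,\beta\in(0,1)$. In time polynomial in $n$, $K$, $1/\eta$ and $\log(1/\beta)$, one can estimate $R_t(c)$ to within $\eta R_t(c)$ with probability at least $1-\beta$.*

*Proof.* Put $x=t\,q(c)$. Expected sales are at least the probability of some sale, and each customer buys with probability at most $q(c)$. Hence

$$\frac{x}{1+x}\le1-e^{-x}\le1-(1-q(c))^t\le R_t(c)\le x.$$

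If $x\le\eta$, output $x$. The error is at most $xR_t(c)\le\eta R_t(c)$.

Otherwise $R_t(c)\ge\eta/2$. Output the average sales in $m=\lceil2K^2\eta^{-4}\ln(2/\beta)\rceil$ independent simulations. By Hoeffding's inequality [Ho], an average of $m$ independent variables in $[0,K]$ differs from its mean by more than $s$ with probability at most $2e^{-2ms^2/K^2}$. Take $s=\eta^2/2\le\eta R_t(c)$.

As in [SU], a simulation can jump from sale to sale. At inventory $v$, the wait for the next sale is geometric with parameter $q(v)$, and the product sold is drawn in proportion to its choice probability. Stop when $q(v)=0$ or the horizon is passed. There are at most $K$ jumps. ∎

Like [SU], we count each random draw as one step. With fair bits only, binary search on the distribution function performs a draw, truncated at the horizon, to total variation error $\gamma$ in time polynomial in the input length and $\log(1/\gamma)$. This error can be absorbed into the failure probability.

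### Greedy

We finish with the standard greedy argument [NWF, SG]. Start from $c=0$. In each of $K$ rounds, estimate

$$F(c+e_i)=\sum_t\Pr(T=t)\,R_t(c+e_i)$$

for every $i$, and add a unit with the largest estimate. Use Lemma 4 with fresh samples, $\eta=\varepsilon/(2K)$ and $\beta=\delta/(nK|\operatorname{supp}T|)$. By a union bound, with probability at least $1-\delta$ every estimate of $F$ has error at most $\eta\,\mathrm{OPT}$. Assume that this happens.

Let $c^*$ be optimal. By Corollary 3,

$$\mathrm{OPT}\le F(c+c^*)\le F(c)+K\max_i\bigl[F(c+e_i)-F(c)\bigr].$$

So each round replaces the gap $g=\mathrm{OPT}-F(c)$ by at most $(1-1/K)g+2\eta\,\mathrm{OPT}$. After $K$ rounds the gap is at most

$$\bigl((1-1/K)^K+2K\eta\bigr)\mathrm{OPT}\le(1/e+\varepsilon)\,\mathrm{OPT}.$$

This proves Theorem B. ∎

## 4. Concluding remarks

Sun and Udwani ask for the best polynomial-time factor for ranking-based models, which they place between $(1-1/e)^2$ and $1-1/e$. Theorem A narrows this range to $[1/2,\,1-1/e]$. In remarks accompanying their theorems, they also extend their ranking-based method to budget constraints, matroid constraints and non-stationary arrivals. We do not claim those extensions for the packing argument.

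## References

[ALS19] A. Aouad, R. Levi and D. Segev. Approximation algorithms for dynamic assortment optimization models. *Mathematics of Operations Research* 44 (2019), 487–511.

[BMKK] A. Badanidiyuru, B. Mirzasoleiman, A. Karbasi and A. Krause. Streaming submodular maximization: massive data summarization on the fly. *KDD*, 2014.

[DF] P. Diaconis and W. Fulton. A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. *Rend. Sem. Mat. Univ. Politec. Torino* 49 (1991), 95–119.

[DJSW] N. Devanur, K. Jain, B. Sivan and C. Wilkens. Near optimal online algorithms and fast approximation algorithms for resource allocation problems. *Journal of the ACM* 66 (2019).

[Fe] U. Feige. A threshold of ln n for approximating set cover. *Journal of the ACM* 45 (1998), 634–652.

[FHZ] J. Feldman, Y. Huang and H. Zhang. Inventory and assortment optimization under general choice: a unified approximation framework. arXiv:2611.05708, 2026.

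[GLS] V. Goyal, R. Levi and D. Segev. Near-optimal algorithms for the assortment planning problem under dynamic substitution and stochastic demand. *Operations Research* 64 (2016), 219–235.

[GS] Goldstein Feder and Segev, 2023. Cited as reported in [FHZ] and [SU].

[Ho] W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58 (1963), 13–30.

[NWF] G. Nemhauser, L. Wolsey and M. Fisher. An analysis of approximations for maximizing submodular set functions—I. *Mathematical Programming* 14 (1978), 265–294.

[SG] M. Streeter and D. Golovin. An online algorithm for maximizing submodular functions. *NIPS*, 2008.

[SU] S. Sun and R. Udwani. Dynamic assortment optimization under arbitrary demand distributions: the uniform price setting. arXiv:2611.18421, 2026.
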